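\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\vL}{\varLambda}
\newcommand{\He}{\mathsf{H}}
\newcommand{\Ar}{\mathsf{Art}}
\newcommand{\cDef}{\mathsf{Def}}
\newcommand{\cF}{\mathsf{F}}
\newcommand{\cA}{\mathcal{A}}
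\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hx}{\langle x\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\SP}[1]{\cite[\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}]{SP}}

\begin{document}

\title[Versal deformations and nested approximation]
{Versal deformations of pairs\\ and nested approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ile's theorem that a pair (algebra, module) with an
isolated singularity has a versal henselian deformation. Deformations, and maps
between them, are written as solutions of finitely many polynomial equations.
One approximation lemma, used twice, then turns Schlessinger's formal family
into a versal algebraic one. The proof needs neither Elkik's theorems, nor
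Artin's algebraisation theorem, nor obstruction theory. It also removes the
equidimensionality hypothesis: a versal deformation exists exactly when the
tangent space is finite dimensional.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec.intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This article contains a short construction of versal deformations of pairs
(algebra, module) over henselian local rings.

Fix a field $k$, an algebraic $k$-algebra $A$ and a finite $A$-module $N$. The
algebra alone has a versal deformation if it is equidimensional with an isolated
singularity, by R.~Elkik \cite{Elk}. The module alone has one if it is locally
free on the punctured spectrum, by H.~von Essen \cite{Ess}. R.~Ile proved that
the pair has one when both hypotheses hold; see \cite[Theorem 5.4]{Ile19} and the
earlier version \cite[Theorem 10.2]{Ile11}. We keep the setting of \cite{Ile19},
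where the bases are arbitrary noetherian henselian local algebras over an
excellent ring $\vL$, and obtain the following.

\begin{thmA}[Cf.\ \ref{thm.vers}]
The pair $(A,N)$ has a versal deformation if and only if its space of first order
deformations is finite dimensional. This is the case if $(A,N)$ has an isolated
singularity, whether or not $A$ is equidimensional.
\end{thmA}

The proof in \cite{Ile19} verifies M.~Artin's criteria. It compares finite type
and henselian deformations by obstruction theory in graded Andr\'e--Quillen
cohomology. It uses three theorems of Elkik, which algebraise the algebra, the
module and isomorphisms. It then applies Artin's algebraisation theorem
\cite{Art74,CdJ}, and Artin's criterion for versality in the form due to
H.~Flenner \cite{Fle} and von Essen. None of these is used here. Beyond standard
commutative algebra we quote two results: the Schlessinger--Rim existence theorem
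and the Artin--Popescu approximation theorem. Both are also inputs to the proof
in \cite{Ile19}.

The idea is not to make the formal versal family effective. Flatness means that
relations lift, so the family and its base solve one finite system of polynomial
equations. Some of the unknowns may depend on the base only. Approximation of such
\emph{nested} systems gives an algebraic family which agrees with the formal one
to a prescribed order. If the formal base was given by a \emph{minimal} set of
equations, Nakayama's lemma shows that the two families agree to all orders, up to
isomorphism (Proposition \ref{prop.alg}). A map from the algebraic family to
another deformation also solves a nested system, and a second approximation gives
versality (Proposition \ref{prop.lift}).

Several of these ideas have a history. H.~Grauert \cite{Gra} constructed versal
deformations of analytic germs by solving a nested system; see \cite{GP} for a
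recent account. Nested approximation for algebraic power series is due to
D.~Popescu \cite{Pop86} and rests on an idea of H.~Kurke; see \cite{KMPPR} and
\cite[Theorem 5.8]{Ron}. The closest earlier argument known to us is the sketch in
\cite[Section 1]{Pop15}, for algebras over a field. There the existence of an
algebraic, formally versal family is taken from Schlessinger, Elkik and Artin, and
nested approximation is used to show that this family induces every deformation
over an algebraic base. Proposition \ref{prop.lift} develops that sketch, and we
claim no priority for the case $N=0$ of Theorem A. Approximating the equations of
the base and then comparing completions by versality is the method of Artin and of
B.~Conrad and A.~J.~de Jong \cite{CdJ}. The latter also approximate the relations
among the equations, in order to control the associated graded ring. Our argument
with minimal generators replaces that step.

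\subsection*{Summary of the contents}
Section \ref{sec.eq} describes deformations of pairs by equations. Section
\ref{sec.cond} defines versality, states the two quoted theorems and derives the
approximation lemma. Theorem A is proved in Section \ref{sec.vers}.

Rings are commutative and unital. The maximal ideal of a local ring $S$ is written
$\fm_S$ and its completion $\wh S$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equations for deformations of pairs}\label{sec.eq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an excellent ring $\vL$ and a finite homomorphism $\vL\to k$ to a field. An
object of the category $\He$ is a noetherian henselian local $\vL$-algebra with a
$\vL$-algebra surjection onto $k$. The maps are the $\vL$-algebra maps over $k$.
The artinian objects form the full subcategory $\Ar$. An algebra is
\emph{algebraic} if it is the henselisation of a finite type algebra at a maximal
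ideal.

We use the basic properties of henselisation freely \cite[18.6, 18.7.6]{EGA}. It
is a filtered colimit of \'etale neighbourhoods, it is universal for local maps to
henselian rings, it commutes with quotients and with filtered colimits along local
maps, and it preserves excellence. We note two consequences.
\begin{enumerate}[leftmargin=3em,label=\textup{(H\arabic*)}]
\item Every $S$ in $\He$ is a filtered colimit of objects of $\He$ which are
algebraic over $\vL$, namely the henselisations of the finite type
$\vL$-subalgebras of $S$ that map onto $k$. The same holds with $\vL$ replaced by
an object of $\He$ mapping to $S$.
\item For $S$ in $\He$, a local map of algebraic local $S$-algebras which is
surjective modulo $\fm_S$ is surjective. Indeed, it is induced by a map of finite
type $S$-algebras which is quasi-finite at the point in question. So it is finite
\SP{05WP}, and Nakayama's lemma applies.
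\end{enumerate}

Let $A$ be an algebraic $k$-algebra and $N$ a finite $A$-module. A
\emph{deformation} $a=(S\to\cA,\cN)$ of $(A,N)$ to $S$ in $\He$ consists of a flat,
local and algebraic map $S\to\cA$ and a finite $S$-flat $\cA$-module $\cN$,
together with an identification of $(\cA\otimes_Sk,\,\cN\otimes_Sk)$ with $(A,N)$.
A \emph{map} of deformations consists of a map of bases in $\He$, a compatible map
of algebras and a compatible map of modules, inducing the identity on $(A,N)$.
This defines the category $\cDef_{(A,N)}$ over $\He$. The functor of isomorphism
classes is written $\Def_{(A,N)}$.

The base change $a_{S'}$ along $S\to S'$ is obtained by tensoring and henselising.
For surjections, and for maps in $\Ar$, the tensor product is already henselian
local. For an ideal $J\subseteq\fm_S$ we write $a/J$ for $a_{S/J}$.

\begin{lem}\label{lem.maps}
\leavevmode
\begin{enumerate}[leftmargin=2.4em,label=\textup{(\roman*)}]
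\item A map of deformations $a\to b$ over $S\to S'$ induces an isomorphism
$a_{S'}\cong b$. Thus $\cDef_{(A,N)}$ is cofibred in groupoids.
\item Let $S=S_1\times_{S_0}S_2$ be a fibre product in $\Ar$ with $S_2\to S_0$
surjective, and let $a$ be a deformation to $S$. A map from any deformation $b$ to
$a$ is the same as a pair of maps $b\to a_{S_1}$ and $b\to a_{S_2}$ which agree in
$a_{S_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $a_{S'}\to b$ is an isomorphism modulo $\fm_{S'}$. It is surjective on
algebras by (H2) and on modules by Nakayama's lemma. Since $b$ is flat, both
kernels vanish modulo $\fm_{S'}$, so they are zero.

(ii) The sequence $0\to S\to S_1\times S_2\to S_0\to0$ is exact, so for every flat
$S$-module $M$ we have
\begin{equation}\label{eq.glue}
M=(M\otimes_SS_1)\times_{M\otimes_SS_0}(M\otimes_SS_2).
\end{equation}
Apply this to the algebra and to the module of $a$.
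\end{proof}

Write $A$ as the henselisation of $k[x]/(f)$ at a maximal ideal $\fn/(f)$, where
$x=(x_1,\dots,x_d)$ and $f$ is a row of $p$ polynomials. For $S$ in $\He$ let
$S\hx$ be the henselisation of $S[x]$ at the preimage of $\fn$. It is flat over $S$
and functorial in $S$, and it commutes with base change and with filtered colimits
in $\He$. We have $A=k\hx/(f)$.

For a row $F=(F_1,\dots,F_p)$ and a matrix $\Phi$ with $s$ rows, put
\[
[\Phi,F]=(\,\Phi\mid F_1\cdot1_s\mid\dots\mid F_p\cdot1_s\,).
\]
Lifting a presentation matrix of $N$ from $A$ to $k\hx$ gives a matrix $\varphi$
with $N=\coker[\varphi,f]$. Choose matrices $\gamma$ and $\psi$ over $k\hx$ whose
columns generate $\ker f$ and $\ker[\varphi,f]$, and put
$\bar z=(f,\varphi,\gamma,\psi)$.

\begin{defn}\label{def.pres}
A \emph{presentation} over $S$ is a quadruple $z=(F,\Phi,G,\Psi)$ of matrices over
$S\hx$ which lifts $\bar z$ and satisfies
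\begin{equation}\label{eq.E}
F\,G=0\qquad\text{and}\qquad[\Phi,F]\,\Psi=0.
\end{equation}
We abbreviate these equations to $E(z)=0$, where $E$ is a vector of polynomials
with integer coefficients. Put $a_z=(S\to S\hx/(F),\ \coker[\Phi,F])$.
\end{defn}

\begin{lem}\label{lem.pres}
Let $S$ be in $\He$.
\begin{enumerate}[leftmargin=2.4em,label=\textup{(\roman*)}]
\item If $z$ is a presentation over $S$, then $a_z$ is a deformation of $(A,N)$.
Its formation commutes with base change.
\item Let $a$ be a deformation to $S$, let $J\subseteq\fm_S$ be an ideal and let
$z'$ be a presentation over $S/J$. Any isomorphism $a_{z'}\cong a/J$ lifts to an
isomorphism $a_z\cong a$ for some presentation $z$ lifting $z'$. In particular
\textup{(}$J=\fm_S$\textup{)}, every deformation has a presentation.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P=S\hx$.

(i) Only flatness needs proof. Let $\Theta$ be $F$ or $[\Phi,F]$. Since $P$ is
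$S$-flat,
\[
\Tor_1^S(\coker\Theta,k)=\coker\bigl(\ker\Theta\to\ker(\Theta\otimes_Sk)\bigr).
\]
This vanishes by \eqref{eq.E}, because $G$ and $\Psi$ lift $\gamma$ and $\psi$. So
$\coker\Theta$ is $S$-flat by the local criterion \SP{00MK}.

(ii) Write $a=(S\to\cA,\cN)$ and $z'=(F',\Phi',G',\Psi')$. Lift the images of the
$x_i$ from $\cA/J\cA$ to $\cA$, and lift the $s$ generators of $\cN/J\cN$ to $\cN$.
This gives maps $P\to\cA$ and $P^s\to\cN$, which are surjective by (H2) and
Nakayama's lemma. Let $K$ and $L$ be their kernels.

The kernel of a surjection of $S$-flat modules is $S$-flat, and its formation
commutes with reduction modulo $J$. Hence $K/JK=(F')$ and $L/JL=\im[\Phi',F']$.
Lift the entries of $F'$ to $K$ and the columns of $\Phi'$ to $L$, obtaining $F$
and $\Phi$. All columns of $[\Phi,F]$ lie in $L$, since $\cN$ is an $\cA$-module.
By Nakayama's lemma $K=(F)$ and $L=\im[\Phi,F]$. The same remark on kernels now
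applies to $F$ and $[\Phi,F]$, regarded as surjections onto the $S$-flat modules
$K$ and $L$. It lifts $G'$ and $\Psi'$ to matrices satisfying \eqref{eq.E}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Versality and nested approximation}\label{sec.cond}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{defn}\label{def.vers}
Let $v$ be a deformation to $R$ in $\He$.
\begin{enumerate}[leftmargin=2.4em,label=\textup{(\roman*)}]
\item We say that $v$ \emph{lifts along} a surjection $S\to S/J$ in $\He$ if, for
every deformation $a$ to $S$, every map $v\to a/J$ lifts to a map $v\to a$.
\item It is \emph{formally versal} if it lifts along all surjections in $\Ar$.
\item It is \emph{versal} if $R$ is algebraic over $\vL$ and the map
\[
\Hom_\He(R,S)\longrightarrow
\Hom_\He(R,S/J)\times_{\Def_{(A,N)}(S/J)}\Def_{(A,N)}(S)
\]
defined by $v$ is surjective for all surjections $S\to S/J$ in $\He$.
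\end{enumerate}
\end{defn}

Part (iii) is the definition in \cite[Section 4]{Ile19}. By Lemma
\ref{lem.maps}(i), $v$ is versal if $R$ is algebraic over $\vL$ and $v$ lifts along
all surjections in $\He$.

A \emph{formal object} $\xi$ over a complete ring $R_\xi$ in $\He$ is a sequence of
deformations $\xi_n$ to $R_\xi/\fm_{R_\xi}^n$, with maps $\xi_{n+1}\to\xi_n$ over
the projections. For $a$ with artinian base, a map $\xi\to a$ is an element of
$\varinjlim_n\Hom(\xi_n,a)$. With this convention (ii) applies to $\xi$ as well. A
deformation $v$ to $R$ is formally versal exactly when the formal object
$(v/\fm_R^n)_n$ is. The same terminology is used for any category cofibred in
groupoids over $\Ar$.

\begin{thm}[Schlessinger \cite{Sch}, Rim \cite{Rim}]\label{thm.SR}
Let $\cF$ be a category cofibred in groupoids over $\Ar$, with $\cF(k)$ equivalent
to a point. Assume\textup{:}
\begin{enumerate}[leftmargin=3em,label=\textup{(RS)}]
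\item For all maps $S_1\to S_0\leftarrow S_2$ in $\Ar$ with the second one
surjective, the functor
$\cF(S_1\times_{S_0}S_2)\to\cF(S_1)\times_{\cF(S_0)}\cF(S_2)$ is an equivalence.
\end{enumerate}
Then the isomorphism classes in $\cF(k[\eps])$ form a $k$-vector space. If this
space is finite dimensional, $\cF$ has a formally versal formal object.
\end{thm}

For this form, in which $k$ need not be separable over the image of $\vL$, see
\cite[Tags 06J7, 06IH and 06IW]{SP}.

\begin{thm}[Artin \cite{Art69}, Popescu \cite{Pop86}; \SP{07QY}]\label{thm.AP}
Let $S$ be an excellent henselian local ring. If a finite system of polynomial
equations over $S$ has a solution in $\wh S$, then it has a solution in $S$ with
the same image in the residue field.
\end{thm}

The next lemma is the two-step case of Popescu's nested approximation theorem. The
proof is essentially the one in \cite[Section 1]{Pop15}.

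\begin{lem}\label{lem.nest}
Let $S$ in $\He$ be algebraic over $\vL$ and put $P=S\hx$. Let $Q(U,Y)$ be a vector
of $m$ polynomials over $P$ in two finite sets of unknowns, and let
$M\subseteq P^m$ be a submodule. Suppose that $Q(\hat u,\hat y)\in M\wh P$ for some
$\hat u$ with entries in $\wh S$ and $\hat y$ with entries in $\wh P$. Then
$Q(u,y)\in M$ for some $u$ with entries in $S$ and $y$ with entries in $P$.
\end{lem}

\begin{proof}
After adding to $Y$ one coefficient for each generator of $M$, we may assume $M=0$.
The ring $\wh S\hx$ is excellent and henselian with completion $\wh P$. Theorem
\ref{thm.AP}, applied to $Q(\hat u,Y)=0$, gives a solution $(\hat u,\tilde y)$ with
$\tilde y$ over $\wh S\hx$.

By (H1) this solution comes from a solution over $(C,C\hx)$, where $C$ is the
henselisation of a finite type $S$-subalgebra $C_0\subseteq\wh S$. Theorem
\ref{thm.AP}, applied to the equations defining $C_0$ over the excellent ring $S$,
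gives an $S$-algebra map $C_0\to S$ over $k$. It extends to $C\to S$ and induces a
$P$-algebra map $C\hx\to P$. These maps take the solution to one over $(S,P)$.
\end{proof}

Taking direct sums, the lemma applies to any finite list of equations and of
congruences modulo submodules. Since $P$ is faithfully flat over $S$, a congruence
modulo $JP$ between elements of $S$ is a congruence modulo the ideal
$J\subseteq S$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Versal deformations of pairs}\label{sec.vers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We check the hypotheses of Theorem \ref{thm.SR} and then apply Lemma
\ref{lem.nest} twice, first to objects and then to maps.

\begin{lem}\label{lem.RS}
The restriction of $\cDef_{(A,N)}$ to $\Ar$ satisfies \textup{(RS)}.
\end{lem}

\begin{proof}
The functor in (RS) is fully faithful by Lemma \ref{lem.maps}(ii). Let $a_1$ and
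$a_2$ be deformations to $S_1$ and $S_2$ with a given isomorphism over $S_0$.
Choose a presentation $z_1$ of $a_1$. By Lemma \ref{lem.pres}(ii) its image over
$S_0$ lifts to a presentation $z_2$ of $a_2$, compatibly with the isomorphism. Put
$S=S_1\times_{S_0}S_2$. By \eqref{eq.glue} with $M=S\hx$, the pair $(z_1,z_2)$ is a
presentation over $S$. The deformation it defines induces the given data.
\end{proof}

In particular $t_{(A,N)}=\Def_{(A,N)}(k[\eps])$ is a $k$-vector space. The pair has
an \emph{isolated singularity} if $k[x]/(f)$ can be chosen smooth over $k$ away
from $\fn$, and $N$ is free at all non-maximal primes of $A$.

\begin{lem}\label{lem.tan}
If $(A,N)$ has an isolated singularity, then $\dim_kt_{(A,N)}<\infty$.
\end{lem}

\begin{proof}
We use the usual description of first order deformations; cf.\
\cite[Sections 2 and 5]{Har}. A deformation of $N$ over $A[\eps]$ is a
self-extension of $N$, so there is an exact sequence of vector spaces
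\[
\Ext^1_A(N,N)\longrightarrow t_{(A,N)}\longrightarrow t_{(A,0)}.
\]
Put $\fa=(f)\subseteq k\hx$. By Lemma \ref{lem.pres}, a first order deformation of
$A$ is defined by equations $f+\eps f'$, where $f\mapsto f'$ is a homomorphism
$\fa/\fa^2\to A$. The substitutions $x\mapsto x+\eps\delta$ give trivial
deformations. Hence $t_{(A,0)}$ is a quotient of the cokernel $\mathrm T^1$ of the
Jacobian map $A^d\to\Hom_A(\fa/\fa^2,A)$.

The finite $A$-modules $\Ext^1_A(N,N)$ and $\mathrm T^1$ vanish at every
non-maximal prime. For the first, $N$ is free there. For the second, the conormal
sequence is split exact at smooth points. So both have finite length, and the
residue field of $A$ is finite over $k$.
\end{proof}

\begin{prop}\label{prop.alg}
If $\dim_kt_{(A,N)}<\infty$, then $(A,N)$ has a formally versal deformation whose
base is algebraic over $\vL$.
\end{prop}

\begin{proof}
Theorem \ref{thm.SR} gives a formally versal formal object $\xi$ over some $R_\xi$.
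Choose a map $\vL[t_1,\dots,t_e]\to R_\xi$ whose image maps onto $k$ and contains
generators of $\fm_{R_\xi}$. Let $T$ be the henselisation of $\vL[t]$ at the kernel
of $\vL[t]\to k$. Then $R_\xi=\wh T/I$ for an ideal $I$. Put $\fm=\fm_{\wh T}$ and
$R_n=\wh T/(I+\fm^n)$. Let $g=(g_1,\dots,g_r)$, written as a column, be a
\emph{minimal} system of generators of $I$. By the Artin--Rees lemma there is a
$c\geq2$ such that
\begin{equation}\label{eq.AR}
I\cap\fm^c\subseteq\fm I.
\end{equation}

\emph{The family.} Put $P=T\hx$. By Lemma \ref{lem.pres}(ii) there are
presentations $z_n$ of the $\xi_n$, each lifting the previous one. Since
$\wh P/I\wh P=\varprojlim\wh P/(I+\fm^n)\wh P$, there is a $\hat z$ over $\wh P$
which is congruent to $z_n$ modulo $(I+\fm^n)\wh P$ for every $n$. Then
$E(\hat z)\equiv0$ modulo $I\wh P$, say $E(\hat z)=\sum_ig_i\hat w_i$.

Let $J$ be the kernel of $T\to R_c$. Choose $z^\circ$ over $P$ lifting $z_c$, and
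$g^\circ$ over $T$ with $g^\circ\equiv g$ modulo $\fm^c$. The conditions
\begin{equation}\label{eq.sys}
E(z)=\sum_{i=1}^ru_iw_i,\qquad z\equiv z^\circ\bmod JP,\qquad
u\equiv g^\circ\bmod\fm_T^cP
\end{equation}
have the formal solution $(u,z,w)=(g,\hat z,\hat w)$. By Lemma \ref{lem.nest} they
have a solution with $u$ over $T$ and with $z,w$ over $P$.

The ring $R=T/(u)$ is algebraic over $\vL$, and $z$ induces a presentation over
$R$. Let $v$ be the resulting deformation. Put $v_n=v/\fm_R^n$ and $I'=(u)\wh T$.
Since $u\equiv g$ modulo $\fm^c$, we have $I'+\fm^c=I+\fm^c$. Thus $R/\fm_R^c=R_c$,
and $v_c\cong\xi_c$ since both are presented by $z_c$.

\emph{Comparison with $\xi$.} As $\xi$ is formally versal, the map
$\xi\to\xi_c\cong v_c$ lifts successively to compatible maps $\xi\to v_n$ for all
$n\geq c$. On the bases they give a local $\vL$-algebra map
\[
\rho\colon\wh T/I\longrightarrow\wh T/I'=\wh R
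\]
which induces the identity on $R_c$. We may therefore lift each $\rho(t_j)$ to an
element of $t_j+\fm^c$. These elements define a $\vL$-algebra endomorphism $\sigma$
of $\wh T$ which lifts $\rho$ and is the identity modulo $\fm^c$. Since $c\geq2$,
the map $\sigma$ is surjective. So it is an automorphism of the noetherian ring
$\wh T$.

We have $\sigma(I)\subseteq I'$, so $\sigma(g)=Cu$ for an $r\times r$ matrix $C$
over $\wh T$. Modulo $\fm^c$ this equation reads $g\equiv Cg$. Hence the entries of
$(1-C)g$ lie in $I\cap\fm^c$, and so in $\fm I$ by \eqref{eq.AR}. The $g_i$ form a
basis of $I/\fm I$, so $C\equiv1$ modulo $\fm$. Thus $C$ is invertible,
$\sigma(I)=I'$, and $\rho$ is an isomorphism. By Lemma \ref{lem.maps}(i) the maps
$\xi\to v_n$ identify $\xi$ with the formal object $(v_n)$. Hence $v$ is formally
versal.
\end{proof}

\begin{prop}\label{prop.lift}
Let $v=(R\to\cA,\cN)$ be a formally versal deformation with $R$ algebraic over
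$\vL$. Then $v$ lifts along all surjections in $\He$.
\end{prop}

\begin{proof}
Let $a$ be a deformation to $S$ in $\He$, let $J\subseteq\fm_S$ be an ideal and let
$\theta\colon v\to a/J$ be a map. We may assume $a=a_z$ with $z=(F,\Phi,G,\Psi)$.
Put $P=S\hx$ and $L=\im[\Phi,F]\subseteq P^s$.

\emph{Equations for a lifting.} After passing to \'etale neighbourhoods, we can
write $R$ as the henselisation of $R_0=\vL[t]/(h)$, the algebra $\cA$ as the
henselisation of $B=R_0[w]/(q)$, and $\cN$ as $\cA\otimes_B\coker\mu$. Here $h$,
$q$ and the matrix $\mu$ have polynomial entries. By the universal property of
henselisation, a map $v\to a$ amounts to compatible maps
\[
R_0\to S,\qquad B\to P/(F),\qquad\coker\mu\to P^s/L
\]
which lift the given maps to $k$, $A$ and $N$. Represent the images of $t$, of $w$
and of the generators of $\coker\mu$ by $\tau$ over $S$, by $\omega$ over $P$ and
by the columns of a matrix $\nu$ over $P$. A triple $(\tau,\omega,\nu)$ with the
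prescribed images in $k$, $A$ and $N$ defines a map $v\to a$ if and only if
\begin{equation}\label{eq.map}
h(\tau)=0,\qquad q(\tau,\omega)\in(F),\qquad\nu\cdot\mu(\tau,\omega)\in L,
\end{equation}
where the memberships are read entry by entry and column by column, respectively.
Maps to a quotient of $a$ are described in the same way. So $\theta$ is represented
by a triple $(\tau^\circ,\omega^\circ,\nu^\circ)$ which satisfies \eqref{eq.map}
modulo $J$. The liftings of $\theta$ are given by the solutions of \eqref{eq.map}
with
\begin{equation}\label{eq.cong}
\tau-\tau^\circ\in J,\qquad\omega-\omega^\circ\in JP+(F),\qquad
\nu-\nu^\circ\in JP^s+L.
\end{equation}
Note that \eqref{eq.cong} forces the prescribed images in $k$, $A$ and $N$.

\emph{Reduction to algebraic $S$.} Consider the entries of $z$, $\tau^\circ$,
$\omega^\circ$ and $\nu^\circ$, a finite set of generators of $J$, and the
coefficients which express \eqref{eq.map} modulo $J$. These are finitely many
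elements of $S$ and $P$, subject to finitely many equations. By (H1) the elements
and the equations descend to $S'$ and $S'\hx$ for some $S'\to S$ in $\He$ with $S'$
algebraic over $\vL$. This gives a map $\theta'\colon v\to a'/J'$ inducing
$\theta$, and a lifting of $\theta'$ induces a lifting of $\theta$. So we may
assume that $S$ is algebraic over $\vL$.

\emph{A formal solution.} Put $\fm=\fm_S$. We construct compatible maps
$\theta_n\colon v\to a/\fm^n$ which agree with $\theta$ in $a/(J+\fm^n)$. Let
$\theta_1$ be the reduction of $\theta$. Given $\theta_n$, put $\fa=\fm^n$ and
$\fb=J+\fm^{n+1}$. The map $\theta_n$ and the reduction of $\theta$ modulo $\fb$
agree modulo $\fa+\fb=J+\fm^n$. Since
\[
S/(\fa\cap\fb)=S/\fa\times_{S/(\fa+\fb)}S/\fb,
\]
they define a map $v\to a/(\fa\cap\fb)$ by Lemma \ref{lem.maps}(ii). As
$\fm^{n+1}\subseteq\fa\cap\fb$, formal versality lifts this map to the required
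$\theta_{n+1}$.

Choose triples representing the $\theta_n$ so that the $n$th and the $(n+1)$st are
congruent modulo $\fm^n$. They converge to a triple with $\hat\tau$ over $\wh S$
and $\hat\omega,\hat\nu$ over $\wh P$. It satisfies \eqref{eq.map} and
\eqref{eq.cong} modulo $\fm^n$ for every $n$. By Krull's intersection theorem it
satisfies them over $\wh P$. Lemma \ref{lem.nest} now gives a solution with $\tau$
over $S$ and $\omega,\nu$ over $P$, that is, a lifting of $\theta$.
\end{proof}

\begin{thm}\label{thm.vers}
Let $A$ be an algebraic $k$-algebra and $N$ a finite $A$-module. Then
$\cDef_{(A,N)}$ has a versal object if and only if $\dim_kt_{(A,N)}<\infty$. In
particular it has a versal object if $(A,N)$ has an isolated singularity.
\end{thm}

\begin{proof}
If $t_{(A,N)}$ is finite dimensional, the deformation constructed in Proposition
\ref{prop.alg} is versal by Proposition \ref{prop.lift}. Conversely, a versal
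object over $R$ gives a linear surjection from
$\Hom_\He(R,k[\eps])=\Der_\vL(R,k)$ onto $t_{(A,N)}$. The former space is finite
dimensional because $R$ is algebraic over $\vL$. The last assertion follows from
Lemma \ref{lem.tan}.
\end{proof}

\begin{rem}
The proof starts from an arbitrary formally versal formal object and recovers it as
the completion of a versal deformation. The base can therefore be taken minimal.
\end{rem}

\begin{ex}
Let $A$ be the henselisation of $k[x_1,x_2,x_3]/(x_1x_3,x_2x_3)$ at the origin.
This is the union of a plane and a transversal line, so it is an isolated
singularity which is not equidimensional. Theorem \ref{thm.vers} gives a versal
deformation of $(A,N)$ for every finite $N$ which is locally free on the punctured
spectrum. These pairs are not covered by \cite[Theorem 5.4]{Ile19}.
\end{ex}

\end{document}
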